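\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{\textbf{A short proof of the uniform in bandwidth consistency of conditional $U$-statistics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize Dony and Mason obtained almost sure convergence rates for Stute's conditional $U$--statistics, uniformly in the location, the bandwidth and a VC--type class of functions. We derive their theorems from one elementary moment bound. The bound is proved separately on each cube whose side is comparable to the bandwidth, where the envelope of the class is already small, and is then summed over the cubes. The Hoeffding decomposition, Talagrand's inequality and the theory of degenerate $U$--processes are not needed. The proof uses Doob's and Khinchin's inequalities, symmetrization and the strong law for $U$--statistics.}
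\end{abstract}

\section{Introduction and statement of main results}

Consider i.i.d.\ pairs $(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ of real random variables with a joint density, and write $f_X$ for the density of $X$. Fix $m\geq1$ and put $\bX=(X_1,\ldots,X_m)$, $\bY=(Y_1,\ldots,Y_m)$. The conditional $U$--statistic of Stute \cite{Stute} estimates $m_\varphi(\bt)=\E[\varphi(\bY)\,|\,\bX=\bt]$ by
\[
\hat m_{n,\varphi}(\bt,h)=\frac{\sum_{\bi\in I_n^m}\varphi(\bY_\bi)\widetilde K((\bt-\bX_\bi)/h)}{\sum_{\bi\in I_n^m}\widetilde K((\bt-\bX_\bi)/h)},\qquad \bt\in\R^m .
\]
Here $I_n^m$ is the set of $m$--tuples of distinct elements of $\{1,\ldots,n\}$, $\bX_\bi=(X_{i_1},\ldots,X_{i_m})$ and likewise for $\bY_\bi$, and $\widetilde K(\mathbf u)=K(u_1)\cdots K(u_m)$ for a kernel $K$. Pointwise consistency is due to Stute, and uniform consistency was studied by Sen \cite{Sen}. Rates that also hold uniformly in the bandwidth $h$ were found by Einmahl and Mason \cite{EM05} for $m=1$, and by Dony and Mason \cite{DM} for all $m$. We give a short proof of the theorems of \cite{DM}, without assuming the case $m=1$.

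The hypotheses are those of \cite{DM}. The class $\cF$ of measurable functions $g:\R^m\to\R$ satisfies the following.
\begin{itemize}
\item[$(F.i)$] It is pointwise measurable: it has a countable subclass such that each $g\in\cF$ is the pointwise limit of a sequence from that subclass.
\item[$(F.ii)$] It has a measurable envelope $F\geq\sup_{g\in\cF}|g|$.
\item[$(F.iii)$] It is of VC--type: there are $A\geq3$ and $v\geq1$ such that, for $0<\theta\leq2$ and every probability measure $Q$ with $0<\|F\|_{L_2(Q)}<\infty$, it is covered by at most $(A/\theta)^v$ balls of radius $\theta\|F\|_{L_2(Q)}$ in $L_2(Q)$.
\end{itemize}
For the kernel we require:
\begin{itemize}
\item[$(K.i)$] $K$ vanishes outside $[-1/2,1/2]$, $\kappa:=\sup|K|<\infty$ and $\int K=1$.
\item[$(K.ii)$] The class $\cK=\{K((t-\cdot)/h):h>0,\ t\in\R\}$ is pointwise measurable and of VC--type with envelope $\kappa$.
\end{itemize}
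We take the same $A$ and $v$ for both classes. Throughout the paper $f_X$ is bounded, and we are either in the \emph{bounded case},
\begin{equation}\label{bounded}
F\leq M\quad\text{for some }0<M<\infty,
\end{equation}
or in the \emph{unbounded case},
\begin{equation}\label{unbounded}
\mu_p:=\sup_{\bx\in\R^m}\E[F^p(\bY)\,|\,\bX=\bx]<\infty\quad\text{for some }p>2 .
\end{equation}

For a function $H$ on $\R^m\times\R^m$, not necessarily symmetric, set
\[
U_n^{(m)}(H)=\frac{(n-m)!}{n!}\sum_{\bi\in I_n^m}H(\bX_\bi,\bY_\bi),\qquad D_n(H)=U_n^{(m)}(H)-\E H(\bX,\bY).
\]
Write $U_n(g,h,\bt)$ for $U_n^{(m)}(H)$ with $H(\bx,\by)=h^{-m}g(\by)\widetilde K((\bt-\bx)/h)$, and let
\[
\Delta_n(h)=\sup_{g\in\cF}\sup_{\bt\in\R^m}|U_n(g,h,\bt)-\E U_n(g,h,\bt)|,\qquad L_n(h)=|\log h|\vee\log\log n .
\]
The two central results of \cite{DM} read as follows, with the dependence on $c$ made explicit.

\begin{theo}\label{th1}
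Assume \eqref{bounded}. There is a constant $C<\infty$ such that for every $c>0$, with $a_n=c(\log n/n)^{1/m}$,
\[
\limsup_{n\to\infty}\sup_{a_n\leq h\leq1}\frac{\sqrt{nh^m}\,\Delta_n(h)}{\sqrt{L_n(h)}}\leq C(1+c^{-m/2}),\quad\text{a.s.}
\]
\end{theo}

\begin{theo}\label{th2}
Assume \eqref{unbounded}. There is a constant $C'<\infty$ such that for every $c>0$, with $a_n'=c(\log n/n)^{(1-2/p)/m}$,
\[
\limsup_{n\to\infty}\sup_{a_n'\leq h\leq1}\frac{\sqrt{nh^m}\,\Delta_n(h)}{\sqrt{L_n(h)}}\leq C'(1+c^{-m/2}),\quad\text{a.s.}
\]
\end{theo}

The estimator is the ratio $U_n(\varphi,h,\bt)/U_n(1,h,\bt)$, and it is centered at
\[
\widehat\E\hat m_{n,\varphi}(\bt,h)=\E U_n(\varphi,h,\bt)\big/\E U_n(1,h,\bt).
\]
In the remaining statements $I$ is a compact interval, $f_X$ is continuous and strictly positive on the closed $\eta$--neighborhood $J$ of $I$ for some $\eta>0$, and $0<b_n<1$ tends to zero. Put $\widetilde f(\bt)=f_X(t_1)\cdots f_X(t_m)$.

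\begin{theo}\label{th3}
If $\mathcal M=\{m_\varphi\widetilde f:\varphi\in\cF\}$ is uniformly equicontinuous on $J^m$, then
\[
\sup_{0<h<b_n}\sup_{\varphi\in\cF}\sup_{\bt\in I^m}|\widehat\E\hat m_{n,\varphi}(\bt,h)-m_\varphi(\bt)|\longrightarrow0 .
\]
\end{theo}

\begin{theo}\label{th4}
Let $a_n''=a_n$ in the bounded case and $a_n''=a_n'$ in the unbounded case. Let $c>0$ be arbitrary, except that it must be sufficiently large in the bounded case with $m=1$. Then for some constant $C''<\infty$,
\[
\limsup_{n\to\infty}\sup_{a_n''\leq h<b_n}\sup_{\varphi\in\cF}\sup_{\bt\in I^m}\frac{\sqrt{nh^m}\,|\hat m_{n,\varphi}(\bt,h)-\widehat\E\hat m_{n,\varphi}(\bt,h)|}{\sqrt{L_n(h)}}\leq C'',\quad\text{a.s.}
\]
\end{theo}

The arXiv version of \cite{DM}, whose numbering we follow, states Theorem \ref{th4} for all $c>0$ and proves it for large $c$. The one exception made above is necessary: Section \ref{sec6} ends with a counterexample. Since $L_n(h)\leq\log n$ for $1/n\leq h\leq1$, Theorems \ref{th3} and \ref{th4} give consistency at once.

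\begin{prop}
Let $\mathcal M$ be uniformly equicontinuous on $J^m$ and let $n\widetilde a_n^m/\log n\to\infty$, where $\widetilde a_n>0$. In the unbounded case let also $\widetilde a_n\geq a_n'$ for some $c>0$. Then
\[
\sup_{\widetilde a_n\leq h<b_n}\sup_{\varphi\in\cF}\sup_{\bt\in I^m}|\hat m_{n,\varphi}(\bt,h)-m_\varphi(\bt)|\longrightarrow0,\quad\text{a.s.}
\]
\end{prop}

\noindent(These are the bandwidth conditions that Theorem \ref{th4} yields. The same corollary is printed in \cite{DM} with the condition $n\widetilde a_n/\log n\to\infty$, and we do not claim it in that form.)

\medskip
Dony and Mason prove Theorems \ref{th1} and \ref{th2} through the Hoeffding decomposition. Its linear term requires Talagrand's inequality and the local moment bound of \cite{EM05}. The other terms require entropy bounds for the projections, together with moment, maximal and exponential inequalities for degenerate $U$--processes from \cite{dlPG,GM}. The recent $U$--process inequalities of Minsker and Yao \cite{MY} also rest on this decomposition and on concentration inequalities. For $m=1$, Lepski \cite{Lep} obtains uniform in bandwidth rates from a general theory of upper functions. Portier \cite{Por} has an elementary argument for density estimators, which gives $\log n$ in place of $L_n(h)$.

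Our proof rests on two observations. First, the rate $\sqrt{nh^m}$ is already attained by an average over $\lfloor n/m\rfloor$ disjoint blocks of the sample, so no projections are needed. Second, Talagrand's inequality and local moment bounds are called for when the variances in a class are much smaller than the second moment of its envelope. If $\bt$ is confined to a cube of side $h$, the envelope itself has second moment $O(h^m)$, and the most basic chaining bound suffices. The term $|\log h|$ then comes from summing over the cubes.

The individual devices are classical. The passage to independent blocks is Hoeffding's \cite{H63}, and is applied to suprema in \cite{CLV}, for example. The reverse martingale argument goes back to Berk \cite{Berk} and, for $U$--processes, to Nolan and Pollard \cite{NP}. Step 2 below is the standard chaining bound in terms of the envelope, as in Pollard \cite{Pol}. Small envelopes were exploited at a fixed point $t$ by Dony and Einmahl \cite{DE}. Grids at the scale of the bandwidth, dyadic blocking and truncation are familiar from \cite{EM00,EM05,DM}. What we add is the way they are combined, in particular the sum over cubes in Lemma \ref{main}.

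\section{Preliminaries for the proofs: a moment bound}

We write $\|\Psi(H)\|_\cH=\sup_{H\in\cH}|\Psi(H)|$, $\|\cdot\|_q$ for the $L_q$ norm of a random variable, and $|a|$ for the Euclidean norm of a vector. The letter $C$ denotes finite constants depending only on $m,A,v,\kappa,\|f_X\|_\infty$ and on $M$ or $(p,\mu_p)$. In both cases $\mu_2=\sup_\bx\E[F^2(\bY)\,|\,\bX=\bx]$ is finite.

Fix $\delta,\tau>0$, and let $B$ range over the cubes $\delta(\mathbf z+[0,2)^m)$, $\mathbf z\in\mathbb Z^m$. Each point of $\R^m$ lies in exactly $2^m$ of them. Let $\cH_B$ consist of the functions
\[
(\bx,\by)\mapsto\one\{\bx\in B,\ F(\by)\leq\tau\}\,g(\by)\prod_{r=1}^mk_r(x_r),\qquad g\in\cF,\quad k_1,\ldots,k_m\in\cK,
\]
and let $\cH(\delta,\tau)=\bigcup_B\cH_B$. These classes are uniformly bounded and pointwise measurable, so suprema over them reduce to countable ones. For $h\leq\delta$, the set $\bt+[-h/2,h/2]^m$ is contained in one of the cubes $B$. Hence
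\begin{equation}\label{member}
\one\{F(\by)\leq\tau\}\,g(\by)\widetilde K((\bt-\bx)/h)\in\cH(\delta,\tau)\quad\text{for }g\in\cF,\ 0<h\leq\delta,\ \bt\in\R^m .
\end{equation}

\begin{lem}\label{main}
Let $V=(m+1)v$. For all $n\geq m$ and all even integers $q\geq4V$,
\begin{equation}\label{moment}
\Big\|\sup_{n'\geq n}\|D_{n'}(H)\|_{\cH(\delta,\tau)}\Big\|_q\leq C\delta^{-m/q}\Big(\sqrt{\frac{q\delta^m}{n}}+\frac{q\tau}{n}\Big).
\end{equation}
\end{lem}

\noindent\textbf{Step 1: independent blocks.}
Cut the first $mN$ observations, where $N=\lfloor n/m\rfloor$, into consecutive blocks of length $m$. This gives independent copies $W_1,\ldots,W_N$ of $(\bX,\bY)$. Let $\mathcal E_{n'}$ be the $\sigma$--field of those events of the sample sequence that are invariant under permutations of its first $n'$ terms. These $\sigma$--fields decrease, and conditioning on $\mathcal E_{n'}$ amounts to averaging over the permutations. Thus $\E[H(W_i)\,|\,\mathcal E_{n'}]=U_{n'}^{(m)}(H)$ for $i\leq N$ and $n'\geq n$, and so
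\[
\|D_{n'}(H)\|_{\cH(\delta,\tau)}\leq\E\bigg[\Big\|\frac1N\sum_{i=1}^N\big(H(W_i)-\E H(W_i)\big)\Big\|_{\cH(\delta,\tau)}\,\bigg|\,\mathcal E_{n'}\bigg].
\]
Let $\varepsilon_i$ be independent random signs, independent of the sample, and put $S_B=\|\sum_{i\leq N}\varepsilon_iH(W_i)\|_{\cH_B}$. By Doob's inequality and symmetrization (Facts \ref{doob} and \ref{symm}), the left side of \eqref{moment} is at most
\begin{equation}\label{step1}
\frac4N\Big\|\sup_BS_B\Big\|_q\leq\frac4N\Big(\sum_B\E S_B^q\Big)^{1/q}.
\end{equation}

\noindent\textbf{Step 2: one cube.}
Fix $B$, condition on $W_i=(\bx_i,\by_i)$, $i\leq N$, and write $\E_\varepsilon$ for expectation over the signs. Put
\[
\Lambda=\{i\leq N:\bx_i\in B,\ F(\by_i)\leq\tau\},\qquad R_B^2=\sum_{i\in\Lambda}F^2(\by_i).
\]
We show that
\begin{equation}\label{step2}
(\E_\varepsilon S_B^q)^{1/q}\leq C\sqrt q\,R_B .
\end{equation}
We may assume $R_B>0$, since otherwise $S_B=0$. Set $\rho=(m+1)\kappa^mR_B$. The vectors in $\mathcal A=\{(H(W_i))_{i\leq N}:H\in\cH_B\}$ vanish outside $\Lambda$ and have length at most $\rho$.

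Let $Q_0$ put mass $1$ at $\by_i$, and for $1\leq r\leq m$ let $Q_r$ put mass $F^2(\by_i)$ at the $r$--th coordinate of $\bx_i$, for each $i\in\Lambda$. Let $0<\theta\leq1$. Apply the VC--type conditions to the normalized measures with $\theta/2$, and pick one member of the class from each ball that meets it. This gives a $\theta R_B$--net of $\cF$ in $L_2(Q_0)$ and a $\theta\kappa R_B$--net of $\cK$ in each $L_2(Q_r)$, each with at most $(2A/\theta)^v$ elements. Because
\[
\Big|g\prod_rk_r-g'\prod_rk_r'\Big|\leq\kappa^m|g-g'|+\kappa^{m-1}F\sum_r|k_r-k_r'|,
\]
their products form a $\theta\rho$--net of $\mathcal A$ with at most $(2A/\theta)^V$ elements.

For $a\in\mathcal A$ let $a^{(0)}=0$, and for $s\geq1$ let $a^{(s)}$ be a point nearest to $a$ in the net with $\theta=2^{-s}$. Then $a=\sum_{s\geq1}(a^{(s)}-a^{(s-1)})$. The $s$--th difference has length at most $3\cdot2^{-s}\rho$, and takes at most $(2^{s+1}A)^{2V}$ values as $a$ varies. For each $s$, bound the maximum of the $q$--th powers by their sum and use Khinchin's inequality (Fact \ref{khin}). With Minkowski's inequality this gives
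\[
(\E_\varepsilon S_B^q)^{1/q}\leq\sum_{s\geq1}(2^{s+1}A)^{2V/q}\,\sqrt q\cdot3\cdot2^{-s}\rho .
\]
Since $2V/q\leq1/2$, this proves \eqref{step2}.

\medskip\noindent\textbf{Step 3: the sum over the cubes.}
We have $R_B^2=\xi_1+\cdots+\xi_N$, where the $\xi_i$ are i.i.d., lie in $[0,\tau^2]$, and have mean $\nu_B\leq\mu_2\mathbb P\{\bX\in B\}$. With $\beta=2^m\mu_2(1\vee\|f_X\|_\infty)^m$ it follows that
\[
\nu_B\leq\beta\delta^m\qquad\text{and}\qquad\sum_B\nu_B\leq\beta .
\]
Multiplying a product $\xi_{i_1}\cdots\xi_{i_d}$ by $\xi_i$ multiplies its expectation by $\nu_B$ if $i\notin\{i_1,\ldots,i_d\}$, and by at most $\tau^2$ otherwise. Hence $\E R_B^{2d+2}\leq(N\nu_B+d\tau^2)\E R_B^{2d}$. Starting from $\E R_B^2=N\nu_B$, we get
\[
\sum_B\E R_B^q\leq\sum_BN\nu_B\,(N\beta\delta^m+q\tau^2)^{q/2-1}\leq\delta^{-m}(N\beta\delta^m+q\tau^2)^{q/2}.
\]
Inserting this and \eqref{step2} into \eqref{step1}, and using $N\geq n/(2m)$, proves the lemma.\hfill$\Box$

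\section{Proof of Theorem \ref{th1}: the bounded case}

Given $n$ and $0<h\leq1$, define integers $\ell,j\geq0$ and $q_{\ell,j}$ by
\[
2^\ell\leq n<2^{\ell+1},\qquad2^{-j-1}<h\leq2^{-j},\qquad q_{\ell,j}=2\lceil j+\log\ell\rceil .
\]
Abbreviate $L=L_n(h)$. For large $n$ and all $h$ we have $q_{\ell,j}\geq4V$ and $L\leq q_{\ell,j}\leq6L$.

Let $\tau_{\ell,j}>0$ be any constants. Apply Lemma \ref{main} at sample size $2^\ell$ with $\delta=2^{-j}$, $\tau=\tau_{\ell,j}$ and $q=q_{\ell,j}$, so that $\delta^{-m/q}\leq2^{m/2}$. By Markov's inequality, the supremum in \eqref{moment} exceeds $e$ times the right side with probability at most $e^{-q}\leq e^{-2j}\ell^{-2}$. This is summable over all pairs $(\ell,j)$. By the Borel--Cantelli lemma, almost surely, for all large $n$ and all $0<h\leq1$,
\begin{equation}\label{as}
\|D_n(H)\|_{\cH(2^{-j},\tau_{\ell,j})}\leq C\Big(\sqrt{\frac{h^mL}{n}}+\frac{\tau_{\ell,j}L}{n}\Big).
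\end{equation}
So far \eqref{bounded} has not been used.

Now assume \eqref{bounded} and take $\tau_{\ell,j}=M$. By \eqref{member}, the left side of \eqref{as} is at least $h^m\Delta_n(h)$. For large $n$ and $h\geq a_n$ we have $L/n\leq\log n/n\leq c^{-m}h^m$, so $L/n\leq c^{-m/2}\sqrt{h^mL/n}$. Therefore $h^m\Delta_n(h)\leq C(1+c^{-m/2})\sqrt{h^mL/n}$, which is Theorem \ref{th1}.\hfill$\Box$

\section{Proof of Theorem \ref{th2}: the unbounded case}

Keep the notation above and take $\tau=\tau_{\ell,j}=(2^\ell/q_{\ell,j})^{1/p}$, so that $n/(12L)\leq\tau^p\leq n/L$. Split $g(\by)\widetilde K((\bt-\bx)/h)$ into a truncated part $H'$, where $F(\by)\leq\tau$, and a remainder $H''$, where $F(\by)>\tau$. The following bounds hold almost surely for all large $n$, simultaneously for all $g$, $\bt$ and $0<h\leq1$.

\medskip\noindent\textbf{Truncated part.} By \eqref{member} and \eqref{as},
\[
|D_n(H')|\leq C\sqrt{h^mL/n}+C(L/n)^{1-1/p}.
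\]

\noindent\textbf{Remainder part.} We have $|H''|\leq\kappa^m\tau^{1-p}F^p$. The strong law (Fact \ref{slln}), applied to the single function $F^p$, gives
\[
|D_n(H'')|\leq\kappa^m\tau^{1-p}\big(U_n^{(m)}(F^p)+\E F^p(\bY)\big)\leq C(L/n)^{1-1/p}.
\]

For large $n$ and $h\geq a_n'$ we have $(L/n)^{1-2/p}\leq(\log n/n)^{1-2/p}\leq c^{-m}h^m$, so $(L/n)^{1-1/p}\leq c^{-m/2}\sqrt{h^mL/n}$. Adding the two parts gives $h^m\Delta_n(h)\leq C(1+c^{-m/2})\sqrt{h^mL/n}$, which is Theorem \ref{th2}.\hfill$\Box$

\medskip
This proof uses \eqref{unbounded} only through $\mu_2<\infty$ and $\E F^p(\bY)<\infty$. Theorem \ref{th2} therefore holds under these weaker conditions.

\section{Proof of Theorem \ref{th3}: convergence of the centering to $m_\varphi(\bt)$}

A change of variables gives
\begin{equation}\label{conv}
\E U_n(\varphi,h,\bt)=\int_{[-1/2,1/2]^m}(m_\varphi\widetilde f)(\bt-h\mathbf u)\widetilde K(\mathbf u)\,d\mathbf u .
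\end{equation}
Since $\widetilde K$ is bounded with integral $1$, and $\widetilde f$ is uniformly continuous on $J^m$, the case $\varphi\equiv1$ shows that
\begin{equation}\label{bias}
\sup_{\bt\in I^m}|\E U_n(1,h,\bt)-\widetilde f(\bt)|\to0\quad\text{as }h\to0 .
\end{equation}
In the same way, equicontinuity of $\mathcal M$ gives $\E U_n(\varphi,h,\bt)\to m_\varphi(\bt)\widetilde f(\bt)$ uniformly in $\varphi\in\cF$ and $\bt\in I^m$. These expectations do not depend on $n$. As $|m_\varphi|\leq\sqrt{\mu_2}$ and $\lambda:=\min_{I^m}\widetilde f>0$, their ratio converges uniformly to $m_\varphi(\bt)$.\hfill$\Box$

\section{Proof of Theorem \ref{th4}: convergence rates of $\hat m_{n,\varphi}(\bt,h)$}\label{sec6}

All bounds in this proof are uniform in $a_n''\leq h<b_n$, $\varphi\in\cF$ and $\bt\in I^m$. Omitting the arguments $h$ and $\bt$, we have
\[
\hat m_{n,\varphi}-\widehat\E\hat m_{n,\varphi}=\frac{\big(U_n(\varphi)-\E U_n(\varphi)\big)-\widehat\E\hat m_{n,\varphi}\cdot\big(U_n(1)-\E U_n(1)\big)}{U_n(1)} .
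\]
By \eqref{conv} and \eqref{bias}, $\widehat\E\hat m_{n,\varphi}$ is bounded for large $n$. The numerator thus has the required order, by Theorem \ref{th1} or \ref{th2} for $\cF$ and Theorem \ref{th1} for the class $\{1\}$. It remains to show that almost surely
\begin{equation}\label{denom}
U_n(1,h,\bt)\geq\lambda/2\quad\text{for all large }n.
\end{equation}
Since $h\geq a_n$, Theorem \ref{th1} eventually gives $|U_n(1)-\E U_n(1)|\leq C(1+c^{-m/2})c^{-m/2}$. With \eqref{bias}, this proves \eqref{denom} when $c$ is large.

Now let $c>0$ be arbitrary, and suppose that $m\geq2$ or that we are in the unbounded case. Then $na_n''/\log n\to\infty$. Put $f_{n,h}(t)=(nh)^{-1}\sum_{i\leq n}K((t-X_i)/h)$, and define $f^*_{n,h}$ likewise with $|K|$. Apply Theorem \ref{th1} and \eqref{bias} with $m=1$ to the kernels $K$ and $|K|/\int|K|$, both of which satisfy $(K.i)$ and $(K.ii)$. Almost surely and uniformly on $I$, this gives $f_{n,h}\to f_X$ and $f^*_{n,h}=O(1)$. Expanding the product below and bounding the terms with a repeated index,
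\[
\Big|\prod_{r=1}^mf_{n,h}(t_r)-\frac{n!}{(n-m)!\,n^m}U_n(1,h,\bt)\Big|\leq\binom m2\frac{\kappa}{nh}\Big(\sup_If^*_{n,h}\Big)^{m-1}\longrightarrow0 .
\]
Hence $U_n(1,h,\bt)\to\widetilde f(\bt)$ uniformly, and \eqref{denom} follows.\hfill$\Box$

\medskip\noindent\textbf{The exception is necessary.}
Let $m=1$, let $X$ and $Y$ be independent and uniform on $[0,1]$, and take $I=[1/4,3/4]$, $\varphi(y)=y\one\{0\leq y\leq1\}$ and $K(u)=(1+4u)\one\{-1/2\leq u<1/2\}$. This kernel is right continuous and of bounded variation, so it satisfies $(K.ii)$; see \cite{NP,EM05}. Let $h=a_n=c\log n/n$ with $c<1/2$.

Place $\lfloor1/(4h)\rfloor$ disjoint intervals of length $2h$ in $I$. Call one of them good if it contains exactly two of $X_1,\ldots,X_n$, both within $h/8$ of its center. A given interval is good with probability $\pi_n=\binom n2(h/4)^2(1-2h)^{n-2}$, and $\pi_n/h\to\infty$ because $(1-2h)^n\sim n^{-2c}$. Two given intervals are both good with probability $\binom n2\binom{n-2}2(h/4)^4(1-4h)^{n-4}\sim\pi_n^2$. By Chebyshev's inequality a good interval exists with probability tending to one, and hence almost surely for infinitely many $n$.

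Let $X_i,X_j$ be its two points and $t^*=(X_i+X_j)/2-h/4$. For $t$ near $t^*$ only these points contribute to $\hat m_{n,\varphi}(t,h)$. Its denominator is $8(t-t^*)/h$, while its numerator tends to $2(X_j-X_i)(Y_i-Y_j)/h$ as $t\to t^*$, which is almost surely nonzero. Thus $\sup_{t\in I}|\hat m_{n,\varphi}(t,a_n)|=\infty$ infinitely often, however the estimator is defined where its denominator vanishes.

\appendix
\section{Appendix}

These are the four textbook results used in the proofs of the theorems. Below, $q\geq2$ is an even integer, and the $\varepsilon_i$ are independent and uniform on $\{-1,1\}$.

\begin{fact}[Doob's maximal inequality]\label{doob}
If $(\mathcal E_k)$ is a decreasing sequence of $\sigma$--fields and $T\in L_q$ is nonnegative, then $\|\sup_k\E[T\,|\,\mathcal E_k]\|_q\leq2\|T\|_q$.
\end{fact}

\begin{fact}[Symmetrization; Lemma 2.3.1 of \cite{VW}]\label{symm}
If $W_1,\ldots,W_N$ are i.i.d.\ and independent of the signs, and $\cH$ is a uniformly bounded, pointwise measurable class, then
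\[
\E\Big\|\sum_{i=1}^N\big(H(W_i)-\E H(W_i)\big)\Big\|_\cH^q\leq2^q\,\E\Big\|\sum_{i=1}^N\varepsilon_iH(W_i)\Big\|_\cH^q .
\]
\end{fact}

\begin{fact}[Khinchin's inequality]\label{khin}
For $a\in\R^N$, $\|\sum_i\varepsilon_ia_i\|_q\leq\sqrt q\,|a|$.
\end{fact}

\begin{fact}[Strong law for $U$--statistics; see \cite{Berk,dlPG}]\label{slln}
If $\E|H(\bX,\bY)|<\infty$, then $U_n^{(m)}(H)\to\E H(\bX,\bY)$ almost surely.
\end{fact}

\end{document}
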